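# Large doubly regular tournaments are not inducible by five voters

Claude

*Autonomous unpublished manuscript*

## Abstract

Which balanced patterns of pairwise majorities can a committee of five produce? Chindelevitch and Harutyunyan showed by computer search that five voters produce no doubly regular tournament on 23 vertices, and that several one-vertex deletions of these tournaments are also out of reach. They conjectured that five voters produce no Paley tournament $P_q$ with $q\ge 23$ prime. We prove, without any search, that five voters produce no doubly regular tournament on more than 47 vertices. Moreover, a doubly regular tournament on $51+4r$ vertices remains out of reach after any $r$ of its vertices are deleted. With the known small cases, this proves the conjecture for every $q$ other than 47, and extends it to prime powers. The method smooths each voter's ranking at short distances and estimates the resulting matrix in two ways, by its entries and by its singular values. The case $q=47$ remains open, and we do not narrow the bounds $13\le N(5)\le 22$ on the order of a smallest obstruction.

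**Keywords:** majority voting; tournaments; doubly regular tournaments; Paley tournaments; singular values

## 1. Introduction

Suppose that each of an odd number of voters ranks a finite set of alternatives. Drawing the arc $x\to y$ whenever most voters prefer $x$ to $y$ gives their *majority tournament*. By a theorem of McGarvey (1953), every tournament arises in this way from a large enough electorate. A tournament is *$k$-inducible* if it arises from $k$ voters, and their rankings are then a *witness* for it. The *margin* of an arc is the number of voters who agree with it minus the number who do not. A witness restricts to a witness for every subtournament.

Let $N(k)$ be the least order of a tournament that is not $k$-inducible. It is known that $N(3)=8$ (Shepardson and Tovey 2009; Eggermont et al. 2013), and Chindelevitch and Harutyunyan (2026b) proved that $13\le N(5)\le 22$. Their upper bound comes from the doubly regular tournaments on 23 vertices. None of these is 5-inducible, and neither are eight tournaments obtained from them by deleting a vertex. Each refutation is a separate exhaustive search.

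This paper extends those non-inducibility theorems to every order above 47, and to the deletion of many vertices. It concerns the family from which the smallest known obstructions come, and gives no new bound on $N(5)$ itself. The numerical steps can be checked with a pocket calculator.

### 1.1 Doubly regular and Paley tournaments

A tournament on $n$ vertices is *doubly regular* if all out-degrees equal $(n-1)/2$ and any two vertices have $(n-3)/4$ common out-neighbours. In particular $n\equiv 3\pmod 4$. The standard example, for a prime power $q\equiv3\pmod 4$, is the *Paley tournament* $P_q$ on $\mathbb F_q$, in which $x\to y$ when $y-x$ is a non-zero square.

Five voters suffice for $P_q$ when $q\le 19$ (Bachmeier et al. 2019). They do not when $q=43$ (Chindelevitch and Harutyunyan 2026a) or $q\in\{23,27,31\}$ (Chindelevitch and Harutyunyan 2026b). Conjecture 2 of the latter paper asserts that they do not for any prime $q\ge23$. Its authors observe that quasi-randomness settles all sufficiently large $q$, and ask for a bound on the remaining range.

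### 1.2 Why one voter at a time is not enough

In a five-voter witness, some voter agrees with at least $3/5$ of the arcs. The obvious approach is therefore to show that no linear order does so well. A simple estimate of this kind handles the doubly regular tournaments with $n\ge319$ (Proposition 3.7).

No sharpening of that estimate can cover our range. For a prime $q>3$ with $q\equiv 3\pmod 4$, Dirichlet's class number formula shows that the order $0,1,\dots,q-1$ agrees with $\frac12\left(\binom q2+q\,h(-q)\right)$ arcs of $P_q$. Since $h(-71)=7$, it agrees with $1491$ of the $2485$ arcs of $P_{71}$, which is exactly $3/5$ of them. A proof must therefore use how the five rankings fit together.

### 1.3 Contributions

1. **No doubly regular tournament on more than 47 vertices is 5-inducible** (Section 3.2). If its order is $51+4r$, the same holds after deleting any $r$ vertices. In particular, from order 55 on, *every* one-vertex deletion is an obstruction.

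2. **The Paley conjecture holds for every $q\ne47$** (Section 3.3). For prime powers $q\neq 47$, the tournament $P_q$ is 5-inducible exactly when $q\le19$.

3. **No doubly regular tournament on at least 55 vertices is vertex-critical or arc-critical** (Section 3.4). Chindelevitch and Harutyunyan (2026b) proved this for $P_{31}$ and $P_{43}$.

4. **A spectral necessary condition for 5-inducibility** (Section 3.1). The results above follow from one inequality, which assumes neither symmetry nor regularity.

### 1.4 Related work

The closest work is that of Chindelevitch and Harutyunyan (2026a, 2026b). Our Lemma 3.1 refines their 3-cycle bound by also recording what transitive triangles say about a witness.

For a single linear order, Alon and Spencer (2016, Section 9.1) prove that the number of agreeing arcs in a Paley tournament on $n$ vertices is at most $\frac12\binom n2+O(n^{3/2}\log n)$. Satake (2019) extends this to doubly regular tournaments. Bounding this number through the spectrum of the transitive tournament is also a known device, due to Kalai as far as we are aware.

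Our argument rests on the principle that a matrix with equal singular values cannot be close to a matrix of low rank. This principle is familiar from work on the rigidity of Hadamard matrices (Kashin and Razborov 1998). We use it through a singular value inequality of Rotfel'd (1969).

Section 2 sets up the matrices and the smoothing, Section 3 proves the results, and Section 4 describes what is left open. Appendix A estimates the singular values of a smoothed voter.

## 2. Preliminaries

The *sign matrix* $S$ of a tournament has $S_{xy}=1$ and $S_{yx}=-1$ for each arc $x\to y$, and zeros on the diagonal. For real matrices we write $\langle X,Y\rangle=\sum_{x,y}X_{xy}Y_{xy}$ and $\|X\|_F^2=\langle X,X\rangle$. The singular values of $X$ are $s_j(X)$, and $\|X\|$ is the largest. We write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^{\mathsf T}$, $|v|$ for the Euclidean length of a vector, and $t_+=\max(t,0)$.

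We call a tournament *rich* if, for every ordered pair $(x,y)$ of distinct vertices, at least 12 vertices $z$ satisfy $x\to z\to y$.

Let $x\to y$ be an arc of a doubly regular tournament on $n$ vertices. Counting out-neighbours shows that $(n-3)/4$ vertices $z$ satisfy $x\to z\to y$, and that $(n+1)/4$ satisfy $y\to z\to x$. Any two rows of $S$ therefore have inner product $-1$, so
$$S\mathbf 1=0,\qquad S^{\mathsf T}S=SS^{\mathsf T}=nI-J,\qquad \|S\|=\sqrt n. \tag{1}$$

### 2.1 A singular value inequality

We use the following published result (Rotfel'd 1969; see also Thompson 1976 and Bhatia 1997, Theorem IV.2.14).

**Theorem 2.1 (Rotfel'd).** *Let $f:[0,\infty)\to[0,\infty)$ be concave with $f(0)=0$. For square matrices $Y$ and $Y'$ of the same order,*
$$\sum_j f\big(s_j(Y+Y')\big)\le\sum_j f\big(s_j(Y)\big)+\sum_j f\big(s_j(Y')\big).$$

For $\lambda>0$ put
$$f_\lambda(s)=\lambda s-\tfrac14s^2+\tfrac14(s-2\lambda)_+^2 .$$
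This function equals $\lambda s-s^2/4$ up to $s=2\lambda$ and is constant afterwards, so Theorem 2.1 applies to it.

**Corollary 2.2.** *Let $S$ and $X$ be real skew-symmetric matrices of order $m$ with $\|S\|\le\lambda$, and let $\Pi=I-J/m$. If $\Pi X\Pi=Y_1+\dots+Y_5$, then*
$$\langle S,X\rangle-\tfrac14\|X\|_F^2\le\frac{2|S\mathbf 1|^2}{m}+\sum_{i=1}^5\sum_j f_\lambda\big(s_j(Y_i)\big).$$

*Proof.* Put $Y=\Pi X\Pi$ and $v=X\mathbf 1$. Skew-symmetry gives $Y=X-(v\mathbf 1^{\mathsf T}-\mathbf 1v^{\mathsf T})/m$. Hence
$$\langle S,X\rangle-\tfrac14\|X\|_F^2=\langle S,Y\rangle-\tfrac14\|Y\|_F^2+\frac1m\Big(2\,v^{\mathsf T}S\mathbf 1-\tfrac12|v|^2\Big).$$
Completing the square bounds the last term by $2|S\mathbf 1|^2/m$. The singular value decomposition of $Y$ gives $\langle S,Y\rangle\le\lambda\sum_j s_j(Y)$, so the first two terms total at most $\sum_j f_\lambda(s_j(Y))$. Now apply Theorem 2.1. $\blacksquare$

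### 2.2 Voters as cyclic orders

Consider five voters on $m\ge51$ vertices. Let $p_i(x)\in\{1,\dots,m\}$ be the position of $x$ in the ranking of voter $i$, counted from the top. Put
$$H_i(x,y)=\operatorname{sgn}\big(p_i(y)-p_i(x)\big),\qquad M=H_1+\dots+H_5 .$$
For an arc $x\to y$ of the majority tournament, $M_{xy}$ is its margin.

We close each ranking into a circle. The *cyclic distance* $d_i(x,y)\in\{0,\dots,m-1\}$ is the residue of $p_i(y)-p_i(x)$ modulo $m$. For $x\ne y$, the *interval*
$$I_i(x,y)=\{z:0<d_i(x,z)<d_i(x,y)\}$$
has $d_i(x,y)-1$ elements.

For distinct $x,y,z$, the sum $H_i(x,y)+H_i(y,z)+H_i(z,x)$ is $-1$ if $z\in I_i(x,y)$ and $+1$ otherwise. So if $z$ lies in exactly $\nu$ of the five intervals $I_i(x,y)$, then
$$M_{xy}+M_{yz}+M_{zx}=5-2\nu. \tag{2}$$

### 2.3 Smoothing a voter

We damp each voter's opinion on pairs at cyclic distance at most six, with the weights
$$(\beta_1,\dots,\beta_6)=\tfrac1{144}\,(102,\ 66,\ 38,\ 18,\ 6,\ 1).$$
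Define $b$ on $\{0,\dots,m-1\}$ by $b(d)=\beta_d$ and $b(m-d)=-\beta_d$ for $1\le d\le6$, and $b=0$ elsewhere. The *smoothed margin matrix* is the skew-symmetric matrix
$$X=\sum_{i=1}^5(H_i-B_i),\qquad B_i(x,y)=b\big(d_i(x,y)\big). \tag{3}$$

Let $\varphi(0)=0$ and $\varphi(d)=1-2d/m-b(d)$ for $0<d<m$. Let $C$ be the circulant matrix with first row $\varphi$. For all $x,y$,
$$(H_i-B_i)(x,y)=\varphi\big(d_i(x,y)\big)+\frac2m\big(p_i(y)-p_i(x)\big).$$
The first term has zero row and column sums, and the second vanishes on multiplying by $\Pi$ on both sides. Thus $\Pi(H_i-B_i)\Pi$ is $C$ with its rows and columns relabelled, and its singular values do not depend on the voter.

**Lemma 2.3 (spectrum of a smoothed voter).** *Let $m\ge51$. Apart from zeros, the singular values of $C$ are the numbers*
$$a_j=\frac1{36}\cot^3\frac{\pi j}m\,\sin^2\frac{6\pi j}m\qquad(1\le j\le m/2),$$
*each taken twice. They satisfy*

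*(a)* $\ 0\le a_j\le \dfrac m{\pi j}$;

*(b)* $\ \displaystyle\sum_j a_j^2\ge \frac{m^2}6-2.9095\,m+13$;

*(c)* $\ \displaystyle\sum_j a_j\le\frac m\pi(\ln m-2.1767)+\frac{3.7}m$.

The proof is a trigonometric calculation, given in Appendix A.

## 3. Results

The corrections $B_i$ could be large on an arc whose ends are close in many rankings at once. The next lemma limits this.

**Lemma 3.1 (cyclic distance bounds).** *In a five-voter witness for a rich tournament on $m$ vertices, let $x\to y$ be an arc and write $d_i=d_i(x,y)$.*

*(a) The margin of the arc is 1 or 3.*

*(b) If it is 3, then $d_i\le m-13$ for every $i$.*

*(c) If it is 1, then any three of the $d_i$ sum to at least 15, and any four to at least 28.*

*Proof.* At least 12 vertices $z$ satisfy $y\to z\to x$. For each of them, (2) gives $M_{xy}+2\le5-2\nu$, which proves (a). If $M_{xy}=3$, then $\nu=0$ for all these vertices. Each interval then has at most $m-14$ elements, which proves (b).

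Now let $M_{xy}=1$. At least 12 vertices $z$ satisfy $x\to z\to y$. For each of them the left side of (2) is at most $-1$, so $\nu\ge3$. Such a vertex lies in at least one of any three intervals, and in at least two of any four. The corresponding numbers $d_i-1$ therefore sum to at least 12 and 24 respectively. $\blacksquare$

### 3.1 A necessary condition for 5-inducibility

The function $t-t^2/4$ takes the same value, $3/4$, at both possible margins. We show that smoothing lowers this value by at most a sum of five charges, one for each voter. Put
$$g_d=\tfrac12\beta_d+\tfrac12\beta_d^2\quad(1\le d\le4),\qquad g_d=\tfrac12\beta_d+\tfrac34\beta_d^2\quad(d=5,6).$$
Define $g(d)=g(m-d)=g_d$ for $1\le d\le6$, and $g=0$ elsewhere. Then $g\ge|b|/2$ everywhere, and
$$g_1+\dots+g_6=\frac{99695}{82944}<1.202. \tag{4}$$

**Lemma 3.2 (one arc).** *In a five-voter witness for a rich tournament on $m\ge51$ vertices, every arc $x\to y$ satisfies*
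$$X_{xy}-\tfrac14X_{xy}^2\ \ge\ \tfrac34-\sum_{i=1}^5 g\big(d_i(x,y)\big).$$

*Proof.* Write $d_i=d_i(x,y)$, $B=\sum_i b(d_i)$ and $G=\sum_i g(d_i)$, so that $X_{xy}=M_{xy}-B$. Since $|B|\le5\beta_1<4$,
$$\tfrac14B^2-\tfrac12|B|\le\tfrac12|B|\le G. \tag{5}$$

If the margin is 3, then $X_{xy}-\frac14X_{xy}^2=\frac34+\frac12B-\frac14B^2$. Lemma 3.1(b) gives $B\ge0$, so (5) proves the claim.

If the margin is 1, then $X_{xy}-\frac14X_{xy}^2=\frac34-\frac12B-\frac14B^2$. When $B\le0$, (5) again proves the claim.

Suppose finally that the margin is 1 and $B>0$. Let $A=\{i:d_i\le6\}$. Then $B\le\sum_{i\in A}\beta_{d_i}$, so it suffices to prove
$$\Big(\sum_{i\in A}\beta_{d_i}\Big)^2\le\ 2\sum_{i\in A,\ d_i\le4}\beta_{d_i}^2\ +\ 3\sum_{i\in A,\ d_i\ge5}\beta_{d_i}^2 . \tag{6}$$
By Lemma 3.1(c), $|A|\le3$. The Cauchy–Schwarz inequality gives (6) if $|A|\le2$, or if $|A|=3$ and all three distances are at least 5.

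Otherwise the three distances sum to at least 15 and one is at most 4. They are then $(3,6,6)$, $(4,5,6)$ or $(4,6,6)$. After multiplication by $144^2$, these cases follow from $40^2\le2\cdot38^2$, $25^2\le2\cdot18^2$ and $20^2\le2\cdot18^2$. $\blacksquare$

**Theorem 3.3.** *Let $T$ be a rich tournament on $m\ge51$ vertices, with sign matrix $S$, and let $\lambda\ge\|S\|$. If $T$ is 5-inducible, then*
$$\frac{3m(m-1)}{40}\ \le\ 1.202\,m+\frac{|S\mathbf 1|^2}{5m}+\sum_{1\le j\le m/2}f_\lambda(a_j). \tag{7}$$

*Proof.* Take a witness and form $X$ as in (3). Both $S_{xy}X_{xy}-\frac14X_{xy}^2$ and $g(d_i(x,y))$ are unchanged when $x$ and $y$ are exchanged. For each voter, each non-zero cyclic distance occurs on exactly $m$ ordered pairs. Summing Lemma 3.2 over all ordered pairs and using (4) therefore gives
$$\langle S,X\rangle-\tfrac14\|X\|_F^2\ \ge\ \tfrac34m(m-1)-10\cdot1.202\,m .$$

By Section 2.3, $\Pi X\Pi$ is a sum of five relabelled copies of $C$. Corollary 2.2 and Lemma 2.3 bound the left side above by $2|S\mathbf 1|^2/m+10\sum_jf_\lambda(a_j)$. Dividing by 10 gives (7). $\blacksquare$

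### 3.2 Doubly regular tournaments and their vertex deletions

**Theorem 3.4.** *Let $D$ be a doubly regular tournament on $n=51+4r$ vertices, where $r\ge0$. No tournament obtained from $D$ by deleting at most $r$ vertices is 5-inducible. In particular, no doubly regular tournament on more than 47 vertices is 5-inducible.*

*Proof.* Inducibility passes to subtournaments, so we may delete a set $R$ of exactly $r$ vertices. Suppose that $T=D-R$ is 5-inducible. It has $m=51+3r$ vertices. Every ordered pair in $D$ is joined by at least $(n-3)/4=12+r$ directed paths of length two, so $T$ is rich.

Let $S_D$ and $S$ be the sign matrices of $D$ and $T$, and let $\mathbf 1_R$ be the indicator vector of $R$. By (1), we may take $\lambda=\sqrt n$ in Theorem 3.3. Since $S_D\mathbf 1=0$, the vector $S\mathbf 1$ is a restriction of $-S_D\mathbf 1_R$. Hence
$$|S\mathbf 1|^2\le|S_D\mathbf 1_R|^2=nr-r^2=rm,$$
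and (7) gives
$$\frac{3m(m-1)}{40}\le1.202\,m+\frac r5+\lambda\sum_ja_j-\frac14\sum_ja_j^2+\frac14\sum_j(a_j-2\lambda)_+^2 . \tag{8}$$

**The case $r=0$.** Here $m=51$ and $\lambda=\sqrt{51}$. Lemma 2.3 gives $\sum a_j<28.565$ and $\sum a_j^2>298.11$, so
$$\lambda\sum_j a_j<204,\qquad \tfrac14\sum_j a_j^2>74.52 .$$
Direct evaluation gives $a_1=15.449\ldots<15.46$ and $2\lambda>14.28$. For $j\ge2$, Lemma 2.3(a) gives $a_j<2\lambda$. The last term of (8) is thus less than $1.18^2/4<0.35$. The right side of (8) is less than
$$61.302+204-74.52+0.35=191.132,$$
whereas the left side is $191.25$. This is a contradiction.

**The case $r\ge1$.** Now $m\ge54$, $r=m/3-17$ and $\lambda^2=4m/3-17$. For $s\ge0$ put
$$\psi(s)=\tfrac14s^2-\tfrac14(s-2\lambda)_+^2=\max_{0\le u\le2\lambda}\big(\tfrac12us-\tfrac14u^2\big).$$
We use Lemma 2.3(a) and (b), together with $\sum_{j\ge1}(m/\pi j)^2=m^2/6$. They show that the last two terms of (8) total at most
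$$0.7274\,m-3.25-\sum_{j=1}^\infty\psi\Big(\frac m{\pi j}\Big).$$
Choosing $u=2\lambda$ for $j=1$, and $u=2.4\lambda/j$ for $j\ge2$, gives
$$\sum_{j=1}^\infty\psi\Big(\frac m{\pi j}\Big)\ge\frac{\lambda m}\pi-\lambda^2+\Big(\frac{\pi^2}6-1\Big)\Big(1.2\,\frac{\lambda m}\pi-1.44\,\lambda^2\Big)\ge1.7739\,\frac{\lambda m}\pi-1.9288\,\lambda^2 .$$
By Lemma 2.3(c) and the bound $3.7\lambda/m<0.6$, the right side of (8) is therefore at most
$$\frac{\lambda m}\pi(\ln m-3.95)+1.9294\,m+\frac r5+1.9288\,\lambda^2-2.65 .$$
Substituting for $r$ and $\lambda^2$ bounds this by $\frac{\lambda m}\pi(\ln m-3.95)+4.568\,m-38.8$. After division by $m$, (8) yields
$$0.075\,m-4.643+\frac{38.8}m\ \le\ \frac\lambda\pi(\ln m-3.95). \tag{9}$$

Write $m=54+t$ with $t\ge0$. By convexity $38.8/m\ge0.718-0.014\,t$, so the left side of (9) is at least $0.125+0.061\,t$.

For the right side, $\ln54<3.989$ and $\ln w\le(w-1)/\sqrt w$ for $w\ge1$. Hence
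$$\ln m-3.95\le0.039+\frac t{\sqrt{54m}} .$$
We have $\lambda\le\sqrt{4m/3}$, and by concavity $\lambda=\sqrt{55+4t/3}\le7.42+0.09\,t$. The right side of (9) is thus at most
$$\frac{0.039\,(7.42+0.09\,t)}\pi+\frac{\sqrt2}{9\pi}\,t\ \le\ 0.093+0.052\,t .$$
This contradicts (9) for every $t\ge0$. $\blacksquare$

In voting terms, a committee of five cannot produce any doubly regular pattern on more than 47 alternatives. On long agendas it still cannot when almost a quarter of the alternatives are withdrawn.

### 3.3 The Paley family

**Corollary 3.5.** *Let $q\equiv3\pmod4$ be a prime power other than 47. Then $P_q$ is 5-inducible if and only if $q\le19$.*

*Proof.* Theorem 3.4 covers $q>47$. The remaining values are $3,7,11,19,23,27,31$ and $43$.

Bachmeier et al. (2019) show that three voters suffice for $q=3,7$ and five for $q=11,19$. Adding a ranking and its reverse turns a three-voter witness into a five-voter one. The cases $q=23,27,31$ are refuted by Chindelevitch and Harutyunyan (2026b, Section 3.1 and Appendix A.5), and $q=43$ by Chindelevitch and Harutyunyan (2026a, Section 7). $\blacksquare$

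This is the only proof in the paper that relies on earlier computations, and it does so only for $q\le43$.

### 3.4 Criticality

A tournament that is not 5-inducible is *vertex-critical* if deleting any one vertex makes it 5-inducible. It is *arc-critical* if reversing any one arc does so. The tournament $P_{23}$ has both properties (Chindelevitch and Harutyunyan 2026b). Large doubly regular tournaments have neither.

**Corollary 3.6.** *Let $D$ be doubly regular on $51+4r$ vertices, and let $R$ be a set of at most $r$ vertices. No reorientation of the arcs meeting $R$ makes $D$ 5-inducible. In particular, no reversal of at most $r$ arcs does, and for $r\ge1$ the tournament $D$ is neither vertex-critical nor arc-critical.*

*Proof.* The modified tournament still contains $D-R$, to which Theorem 3.4 applies. $\blacksquare$

For very large orders, a routine single-voter estimate allows still more deletions. We record it for comparison.

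**Proposition 3.7.** *A 5-inducible tournament with sign matrix $S$ has fewer than $17\|S\|+15$ vertices. Hence every 5-inducible subtournament of a doubly regular tournament on $n$ vertices has fewer than $17\sqrt n+15$ vertices.*

*Proof.* Delete at most 14 vertices so that $15\ell$ remain. This does not increase $\|S\|$, and we may assume $\ell\ge1$. All margins are at least 1, so some voter has $\langle S,H_i\rangle\ge3\ell(15\ell-1)$.

Cut that voter's ranking into 15 blocks of length $\ell$. Pairs within blocks contribute at most $15\ell(\ell-1)$. The rest of $H_i$ is the Kronecker product of the sign matrix of the transitive tournament on 15 vertices with the all-ones matrix of order $\ell$. The former has singular values $|\cot((2j-1)\pi/30)|$ for $1\le j\le15$, and their sum is less than 34. Thus
$$3\ell(15\ell-1)\le15\ell(\ell-1)+34\,\ell\,\|S\|,$$
which gives $15\ell<17\|S\|$. The second statement follows from (1). $\blacksquare$

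## 4. Discussion and open problems

### 4.1 Where the method stops

At order 51 the two sides of (7) are already close. At order 47, with $\lambda=\sqrt{47}$, they would be $162.15$ and about $167.5$. So even apart from the richness hypothesis, which fails by one path at that order, the inequality misses by about three per cent.

A bound on a single voter cannot close this gap. Since $h(-47)=5$, the natural order agrees with 658 of the 1081 arcs of $P_{47}$, which is more than $3/5$ of them.

### 4.2 Open problems

**Open problem 1.** *Is $P_{47}$ 5-inducible?*

By Corollary 3.5, Conjecture 2 of Chindelevitch and Harutyunyan (2026b) is now equivalent to a negative answer. Their search decided $P_{43}$ in about 23 core-hours, so this last case may well be within its reach. We have not run it.

**Open problem 2.** *Is every doubly regular tournament on at least 23 vertices beyond five voters?*

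Only the orders 27, 31, 35, 39, 43 and 47 remain.

## Appendix A. The spectrum of a smoothed voter

This appendix proves Lemma 2.3. Write $t_j=\pi j/m$ and $\ell=\lfloor m/2\rfloor$.

### A.1 The singular values

The function $\varphi$ is odd modulo $m$, and $\sum_{d=1}^{m-1}d\sin 2dt_j=-\frac m2\cot t_j$ for $0<j<m$. The eigenvalues of $C$ are therefore $0$ and $\mathrm i\,a(t_j)$ for $0<j<m$, where
$$a(t)=\cot t-2\sum_{d=1}^6\beta_d\sin2dt. \tag{10}$$
A circulant matrix is normal, so its singular values are the absolute values of its eigenvalues. They pair up because $a(\pi-t)=-a(t)$.

Multiplying (10) by $144\sin t$ gives
$$42\cos t+36\cos3t+28\cos5t+20\cos7t+12\cos9t+5\cos11t+\cos13t .$$
This is also the expansion of $144\,w(t)^2\cos t$, where
$$w(t)=\tfrac16(1+2\cos2t+2\cos4t+\cos6t)=\tfrac16\cot t\,\sin6t .$$
Hence $a(t)=w(t)^2\cot t$, so $a(t_j)=a_j$. Since $|w|\le1$ and $0\le\cot t\le1/t$ on $(0,\pi/2]$, part (a) follows.

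### A.2 The sum of squares

The weights satisfy
$$\sum_d\beta_d=\frac{231}{144},\qquad\sum_d\beta_d^2=\frac{16565}{144^2},\qquad\sum_d d\beta_d=\frac{19}6 .$$
Since $2\sum_j a_j^2=\|C\|_F^2=m\sum_d\varphi(d)^2$, we obtain
$$\sum_ja_j^2=\frac{(m-1)(m-2)}6-m\sum_d(2\beta_d-\beta_d^2)+4\sum_dd\beta_d=\frac{m^2}6-(2.90948\ldots)\,m+13 .$$
This proves (b).

### A.3 The sum

We sum the two parts of (10) separately. Let $\gamma$ be Euler's constant and put $\eta=\pi/(2m)<0.031$.

**The cotangents.** The function $\rho(t)=1/t-\cot t$, with $\rho(0)=0$, is convex on $[0,\pi/2]$, since its Taylor coefficients are non-negative. It has primitive $\ln(t/\sin t)$. The trapezoid rule therefore gives
$$\sum_{j=1}^\ell\rho(t_j)\ge\frac m\pi\ln\frac{t_\ell}{\sin t_\ell}+\frac12\rho(t_\ell).$$
Combining this with $\sum_{j\le\ell}1/j\le\ln\ell+\gamma+1/(2\ell)$, we get
$$\sum_{j=1}^\ell\cot t_j\le\frac m\pi\Big(\ln\frac m\pi+\gamma\Big)+\varepsilon,\qquad\varepsilon=\frac m\pi\ln\sin t_\ell+\frac12\cot t_\ell .$$
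If $m$ is even, then $\varepsilon=0$. If $m$ is odd, then $t_\ell=\pi/2-\eta$, and $\varepsilon\le-\eta/4+\frac12\tan\eta\le0.26\,\eta$.

**The sines.** The sums $\sigma_d=2\sum_{j=1}^\ell\sin2dt_j$ have the following values.

| | $d$ odd | $d$ even |
|---|---|---|
| $m$ odd | $\cot d\eta$ | $-\tan d\eta$ |
| $m$ even | $2\cot2d\eta$ | $0$ |

We use $\cot u\ge1/u-0.34\,u$ for $0<u\le0.31$, and $\tan u\le1.02\,u$ for $0\le u\le0.19$. The sum of $d\beta_d$ is $246/144$ over odd $d$ and $210/144$ over even $d$. It follows that
$$\varepsilon-\sum_{d=1}^6\beta_d\sigma_d\le-\frac1\eta\Big(\beta_1+\frac{\beta_3}3+\frac{\beta_5}5\Big)+c\,\eta,$$
where $c=0.26+(0.34\cdot246+1.02\cdot210)/144$ for odd $m$, and $c=1.36\cdot246/144$ for even $m$. In both cases $c<2.33$, so $c\eta<3.7/m$.

Finally, $2(\beta_1+\beta_3/3+\beta_5/5)=869/540$, and so
$$\sum_ja_j\le\frac m\pi\Big(\ln m-\ln\pi+\gamma-\frac{869}{540}\Big)+\frac{3.7}m .$$
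Since $\ln\pi-\gamma+869/540=2.17677\ldots$, this proves (c). $\blacksquare$
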